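\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Main Result}

\newcommand{\tmix}{t_{\mathsf{mix}}}
\newcommand{\thit}{t_{\mathsf{hit}}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ntwo}[1]{\|#1\|_{2,\pi}}
\newcommand{\ninf}[1]{\|#1\|_{\infty}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_{\pi}}

\title{Random Walks on Dynamic Graphs:\\ A Short Proof via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sauerwald and Zanetti bounded the mixing time, the $t$-step probabilities and the hitting time of a lazy random walk on a sequence of connected graphs with a common stationary distribution. We give a short, self-contained proof of all three bounds. Among any $t$ steps there is one in which the Dirichlet form is small. At that step the evolving function is uniformly small, and by the maximum principle it remains so. No recursion has to be solved, and the hitting time is bounded without reference to mixing, return probabilities or eigenvalues.

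The proof gives explicit constants. It also removes the dependence on the number of edges from the bound on $t$-step probabilities, and it recovers the improved hitting time bound of Shimizu and Shiraga.
\end{abstract}

\section{Introduction}

\textbf{Problem and Motivation.} A dynamic graph is a sequence $\calG=\{G^{(t)}\}_{t=1}^{\infty}$ of graphs on one set of $n$ vertices, and a random walk on $\calG$ takes its $t$-th step in $G^{(t)}$. Avin, Kouck\'y and Lotker~\cite{AKL} showed that such a walk may need exponential time to reach a given vertex, even if every graph is connected. The picture changes when all the graphs have the same stationary distribution $\pi$. Let $\pi_*=\min_x\pi(x)$, and let $m^*$ be the largest number of edges of a graph in $\calG$. The main theorem of Sauerwald and Zanetti~\cite[Main Result~1]{SZ} states that the lazy walk then satisfies
\begin{equation}\label{eq:SZ}
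\tmix(\calG)=O\Bigl(\frac{n}{\pi_*}\Bigr),\qquad
\Bigl|\frac{p^{[0,t]}_{u,v}}{\pi(v)}-1\Bigr|=O\Bigl(\frac{m^*}{t}+\frac{1}{\pi_*\sqrt t}\Bigr),\qquad
\thit(\calG)=O\Bigl(\frac{n\log n}{\pi_*}\Bigr),
\end{equation}
and that for $d$-regular graphs the last two bounds improve to $O(n/\sqrt t)$ and $O(n^2)$.

Their proof bounds the Dirichlet form from below by a nonlinear function of the variance, and then follows the variance through successive halvings. The hitting time comes last: one waits for the walk to mix, and compares the expected number of visits to the target with a sum of return probabilities. The simplest later treatment we know is that of Shimizu and Shiraga~\cite{SS}, who allow general lazy reversible chains and remove the factor $\log n$. They keep the variance recursion, and they too wait for the walk to mix. They then use a bound on the spectral radius of the killed transition matrix in terms of static hitting times. Their main theorems do not include the second bound in~\eqref{eq:SZ}.

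\medskip
\textbf{Our Results.} We derive all three bounds, in a slightly stronger form, from one application of the pigeonhole principle and one of the Cauchy--Schwarz inequality.

\begin{maintheorem}[restated, see Theorem~\ref{thm:main} on page~\pageref{thm:main}]\label{main:one}
The lazy random walk on any sequence $\calG$ of connected $n$-vertex graphs with a common stationary distribution $\pi$ satisfies:
\begin{enumerate}\itemsep0pt
\item $\tmix(\calG)\le\lceil 288\,n/\pi_*\rceil$,
\item $\bigl|p^{[0,t]}_{u,v}/\pi(v)-1\bigr|\le 21/(\pi_*\sqrt t)$ for all vertices $u,v$ and all $t\ge1$,
\item $\thit(\calG)\le 2\lceil 128\,n/\pi_*\rceil$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
Regular graphs have $\pi_*=1/n$. Hence Main Result~\ref{main:one} contains both~\eqref{eq:SZ} and its refinements for regular graphs, even if the degree changes over time. The other results of~\cite{SZ}, on isoperimetric dimension, disconnected graphs and static cuts, are not considered here.
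\end{remark}

The idea is to follow two norms at once. When we apply $t$ transition matrices to a function of $\ell_2$-norm one, the Dirichlet forms met along the way add up to at most $1$, so one of them is at most $1/t$. On a connected graph, a function with a small Dirichlet form is nearly constant. If it has mean zero, or vanishes somewhere, it is therefore small \emph{at every vertex}. Later steps take averages and cannot increase the $\ell_\infty$-norm.

Functions of mean zero give parts 1 and 2. The probability of avoiding a vertex $v$ is a function of the starting point that vanishes at $v$, and this gives part 3. Thus we need neither the variance recursion of~\cite{SZ,SS} nor their additional arguments leading from mixing to hitting, and we quote no result on static random walks. In Section~\ref{sec:general} we show that the same proof yields the mixing and hitting time bounds of~\cite{SS} for general lazy reversible chains.

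\medskip
\textbf{Further Related Work.} The individual ingredients are known, and our contribution is the way they are combined. The energy inequality~\eqref{eq:step} goes back to Mihail~\cite{Mihail} and Fill~\cite{Fill}. Applying Cauchy--Schwarz along a shortest path out of a level set is the method of~\cite[Lemma~3.1]{SZ}; see also Lyons and Oveis Gharan~\cite{LOG}. The estimate at the heart of our Lemma~\ref{lem:static} is, up to a constant, the bound on the resistance from a vertex to the outside of a set given by Oliveira and Peres~\cite[Proposition~2]{OP}, following Aldous and Fill~\cite[Proposition~6.16]{AF}. We reprove it, merging the two cases treated in~\cite{OP}. Passing from $\ell_2$ bounds to pointwise bounds by splitting time in half is standard, and is also done in~\cite{SZ,SS}. The killed walk is studied in $\ell_2$ in~\cite{OP,SS}. For static graphs, part 2 of Main Result~\ref{main:one} follows from~\cite[Theorem~2]{OP}.

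In analysis, heat kernel bounds for a fixed semigroup can be derived from Gagliardo--Nirenberg inequalities in place of Nash inequalities~\cite{Coulhon,BCS}, and we make the same exchange. Nash-type arguments for time-inhomogeneous chains are developed in~\cite{SCZ,DHZ}. Using an energy inequality to select a time of small dissipation is an old device for evolution equations, found for instance in the work of Leray~\cite{Leray}.

\section{Notation and preliminaries}\label{sec:notation}

All graphs are simple, undirected and connected, on a vertex set $V$ of size $n\ge2$. The lazy walk on a graph $G=(V,E)$ with $m$ edges and degrees $d_x$ has transition matrix $P$, where $P(x,x)=1/2$ and $P(x,y)=1/(2d_x)$ for $\{x,y\}\in E$. Its stationary distribution $\pi(x)=d_x/(2m)$ is assumed to be the same for every $G\in\calG$. Both $m$ and the minimum degree $\delta$ may depend on $G$, but $\pi_*=\delta/(2m)$ does not.

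For $f,g\colon V\to\R$ we put $\ip{f}{g}=\sum_x\pi(x)f(x)g(x)$, $\ntwo{f}^2=\ip{f}{f}$ and $\ninf{f}=\max_x|f(x)|$. The \emph{mean} of $f$ is $\ip{f}{1}$. The matrix $P$ is self-adjoint for this inner product and preserves means. Its Dirichlet form is
\begin{equation}\label{eq:dirichlet}
\calE_P(f,f)=\ip{f}{f-Pf}=\frac{\pi_*}{2\delta}\sum_{\{x,y\}\in E}\bigl(f(x)-f(y)\bigr)^2,
\end{equation}
because $\pi(x)P(x,y)=1/(4m)=\pi_*/(2\delta)$ on every edge. We use two facts about a single step:
\begin{equation}\label{eq:step}
\ninf{Pf}\le\ninf{f}\qquad\text{and}\qquad \ntwo{Pf}^2\le\ntwo{f}^2-\calE_P(f,f).
\end{equation}
The first, the \emph{maximum principle}, holds because $P$ is stochastic. For the second, the \emph{energy inequality}, note that $2P-I$ is also stochastic with stationary distribution $\pi$. Jensen's inequality gives $\ntwo{2Pf-f}^2\le\ntwo{f}^2$, and expanding the square gives $\ntwo{Pf}^2\le\ip{f}{Pf}$, as required.

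The walk on $\calG$ moves from time $t-1$ to time $t$ according to the transition matrix $P^{(t)}$ of $G^{(t)}$. Its $t$-step probabilities are $p^{[0,t]}_{u,v}=(P^{(1)}\cdots P^{(t)})(u,v)$. As in~\cite{SZ}, the mixing time is
\[
\tmix(\calG)=\min\bigl\{t:\ \ntwo{p^{[0,t]}_{u,\cdot}/\pi-1}\le 1/3\text{ for all }u\in V\bigr\},
\]
and $\thit(\calG)$ is the maximum over $u,v\in V$ of the expected time at which the walk from $u$ first visits~$v$.

\section{Worst-case bounds based on the maximum principle}\label{sec:main}

We say that $f\colon V\to\R$ \emph{straddles zero} if $\min f\le0\le\max f$. This holds if $f$ has mean zero, and also if $f$ vanishes at some vertex. Our first lemma concerns a single graph, and shows that such a function is uniformly small whenever its Dirichlet form is small. Its second inequality is a graph version of Agmon's inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ on the real line.

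\begin{lemma}\label{lem:static}
If $P$ is the transition matrix of a graph in $\calG$ and $f$ straddles zero, then
\[
\ninf{f}^2\le\frac{32\,n}{\pi_*}\,\calE_P(f,f)\qquad\text{and}\qquad
\ninf{f}^4\le\frac{128}{\pi_*^2}\,\ntwo{f}^2\,\calE_P(f,f).
\]
\end{lemma}

The next lemma follows by applying this at the step with the smallest Dirichlet form. Its hypothesis is an inequality, so that it also covers a walk that is killed at a vertex. For $t\ge1$ let
\[
B(t)=\min\Bigl\{\frac{32\,n}{\pi_*t},\ \frac{12}{\pi_*\sqrt t}\Bigr\}.
\]

\begin{lemma}\label{lem:dynamic}
Let $P_1,\dots,P_t$ be transition matrices of graphs in $\calG$, in any order. If $f_0,\dots,f_t$ straddle zero and $|f_s|\le|P_sf_{s-1}|$ pointwise for $1\le s\le t$, then
\[
\ninf{f_t}^2\le B(t)\,\ntwo{f_0}^2 .
\]
\end{lemma}

\begin{theorem}\label{thm:main}
The lazy random walk on any sequence $\calG$ of connected $n$-vertex graphs with a common stationary distribution $\pi$ satisfies:
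\begin{enumerate}\itemsep0pt
\item $\tmix(\calG)\le\lceil 288\,n/\pi_*\rceil$,
\item $\bigl|p^{[0,t]}_{u,v}/\pi(v)-1\bigr|\le 21/(\pi_*\sqrt t)$ for all $u,v\in V$ and all $t\ge1$,
\item $\thit(\calG)\le 2\lceil 128\,n/\pi_*\rceil$.
\end{enumerate}
\end{theorem}

Complete proofs are in Appendix~\ref{app:main}. Part 1 is the dual form of Lemma~\ref{lem:dynamic} for functions of mean zero. Part 2 uses the dual form on one half of the time interval and the lemma itself on the other. Part 3 is the lemma applied to the probability of avoiding the target.

\section{Bounds in terms of commute times and spectral gaps}\label{sec:general}

This section is not needed for Theorem~\ref{thm:main}. The graph structure enters our argument only through Lemma~\ref{lem:static}, and any inequality of the same shape can take its place. We extend the definitions of Section~\ref{sec:notation} to a sequence of irreducible transition matrices $P^{(t)}$ that are reversible with respect to $\pi$ and lazy, meaning that all diagonal entries are at least $1/2$.

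\begin{proposition}\label{pro:general}
Suppose that $\ninf{f}^2\le K\,\calE_{P^{(t)}}(f,f)$ for all $t$ and all $f$ that straddle zero. Then $\tmix\le\lceil9K\rceil$, $\thit\le2\lceil4K\rceil$, and $\bigl|p^{[0,t]}_{u,v}/\pi(v)-1\bigr|\le3K/t$ for $t\ge2$. The hypothesis holds in each of these cases:
\begin{enumerate}\itemsep0pt
\item[(a)] $K$ is an upper bound on all commute times of all the static chains $P^{(t)}$;
\item[(b)] $K=48/(\pi_*\sqrt\lambda)$, and each $P^{(t)}$ is the lazy walk on a graph and has spectral gap at least $\lambda>0$.
\end{enumerate}
\end{proposition}

Case (a) recovers the result of~\cite{SS} that the mixing and hitting times of the sequence are at most a constant times the worst static hitting time. Case (b) is a dynamic version of the relaxation time bounds in~\cite[Theorems~1 and~2]{OP}. Its hitting time bound can also be obtained, up to a constant, by combining~\cite{OP} with~\cite{SS}.

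\appendix

\section{Proofs for Section~\ref{sec:main}}\label{app:main}

\begin{lemma}[Lemma~\ref{lem:static}, restated]
If $P$ is the transition matrix of a graph in $\calG$ and $f$ straddles zero, then $\ninf{f}^2\le(32\,n/\pi_*)\,\calE_P(f,f)$ and $\ninf{f}^4\le(128/\pi_*^2)\,\ntwo{f}^2\,\calE_P(f,f)$.
\end{lemma}

\begin{proof}
We may assume that $f\ne0$ and, changing its sign if necessary, that $M=\ninf{f}=f(x_0)$ for some vertex $x_0$. The set $S=\{x:f(x)>M/2\}$ contains $x_0$, and $S\ne V$ because $\min f\le0$. Let $x_0,\dots,x_k$, with $k\ge0$, be a shortest path from $x_0$ to the set of vertices that have a neighbour outside $S$. Let $y_1,\dots,y_r$, with $r\ge1$, be the neighbours of $x_k$ outside $S$.

All neighbours of $x_0,\dots,x_{k-1}$ lie in $S$, and in particular the whole path does. No vertex is adjacent to more than three vertices of a shortest path, so $k\delta\le3|S|$. Counting the neighbours of $x_k$ gives $\delta\le r+|S|-1\le r|S|$. Hence $k+1/r\le4|S|/\delta$.

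Since $f(y_j)\le M/2$ for every $j$, we have
\[
\frac M2\le\sum_{i=1}^{k}\bigl(f(x_{i-1})-f(x_i)\bigr)+\sum_{j=1}^{r}\frac1r\bigl(f(x_k)-f(y_j)\bigr).
\]
These differences are taken along $k+r$ distinct edges, and the squares of their coefficients sum to $k+1/r$. By Cauchy--Schwarz and~\eqref{eq:dirichlet},
\[
\frac{M^2}{4}\le\Bigl(k+\frac1r\Bigr)\frac{2\delta}{\pi_*}\,\calE_P(f,f)\le\frac{8|S|}{\pi_*}\,\calE_P(f,f).
\]
The first claim now follows from $|S|\le n$, and the second from $|S|\,\pi_*M^2/4\le\ntwo{f}^2$.
\end{proof}

\begin{lemma}[Lemma~\ref{lem:dynamic}, restated]
Let $P_1,\dots,P_t$ be transition matrices of graphs in $\calG$, in any order. If $f_0,\dots,f_t$ straddle zero and $|f_s|\le|P_sf_{s-1}|$ pointwise for $1\le s\le t$, then $\ninf{f_t}^2\le B(t)\,\ntwo{f_0}^2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:step}, both $\ninf{f_s}$ and $\ntwo{f_s}$ are non-increasing in $s$, and
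\[
\sum_{s=0}^{t-1}\calE_{P_{s+1}}(f_s,f_s)\le\sum_{s=0}^{t-1}\bigl(\ntwo{f_s}^2-\ntwo{f_{s+1}}^2\bigr)\le\ntwo{f_0}^2 .
\]
So $\calE_{P_{s+1}}(f_s,f_s)\le\ntwo{f_0}^2/t$ for some $s<t$. Since $\ntwo{f_s}\le\ntwo{f_0}$ and $\sqrt{128}<12$, Lemma~\ref{lem:static} gives $\ninf{f_s}^2\le B(t)\,\ntwo{f_0}^2$. Finally, $\ninf{f_t}\le\ninf{f_s}$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:main}, restated]
The lazy random walk on $\calG$ satisfies:
\begin{enumerate}\itemsep0pt
\item $\tmix(\calG)\le\lceil 288\,n/\pi_*\rceil$,
\item $\bigl|p^{[0,t]}_{u,v}/\pi(v)-1\bigr|\le 21/(\pi_*\sqrt t)$ for all $u,v\in V$ and all $t\ge1$,
\item $\thit(\calG)\le 2\lceil 128\,n/\pi_*\rceil$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Mixing time.} Let $A$ be any product of $t\ge1$ transition matrices of graphs in $\calG$. Each factor preserves means, so Lemma~\ref{lem:dynamic} gives
\begin{equation}\label{eq:primal}
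\ninf{Af}\le\sqrt{B(t)}\,\ntwo{f}\qquad\text{for every $f$ of mean zero.}
\end{equation}
The same holds for the adjoint $A^*$, which is the product in reverse order. The function $h_u=\mathbf 1_{\{u\}}/\pi(u)-1$ has mean zero, and $\ip{h_u}{g}=g(u)$ for every $g$ of mean zero. For $f=Ah_u$ we thus have $\ntwo{f}^2=\ip{h_u}{A^*f}=(A^*f)(u)\le\sqrt{B(t)}\,\ntwo{f}$, that is,
\begin{equation}\label{eq:dual}
\ntwo{Ah_u}\le\sqrt{B(t)}.
\end{equation}
By reversibility, $p^{[0,t]}_{u,\cdot}/\pi-1=P^{(t)}\cdots P^{(1)}h_u$. Part 1 follows, as $B(t)\le1/9$ for $t\ge288\,n/\pi_*$.

\smallskip
\emph{$t$-step probabilities.} The left-hand side of part 2 never exceeds $1/\pi_*$, so we may assume $t\ge2$. Put $s=\lfloor t/2\rfloor$, so that $s$ and $t-s$ are both at least $t/3$. Applying~\eqref{eq:primal} and then~\eqref{eq:dual},
\begin{align*}
\Bigl|\frac{p^{[0,t]}_{u,v}}{\pi(v)}-1\Bigr|=\bigl|(P^{(1)}\cdots P^{(t)}h_v)(u)\bigr|
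&\le\sqrt{B(s)}\;\ntwo{P^{(s+1)}\cdots P^{(t)}h_v}\\
&\le\sqrt{B(s)B(t-s)}\le\frac{12\sqrt3}{\pi_*\sqrt t}\le\frac{21}{\pi_*\sqrt t}.
\end{align*}

\smallskip
\emph{Hitting time.} Let $T=\lceil128\,n/\pi_*\rceil$, and fix a vertex $v$ and a time $b\ge T$. For $0\le s\le T$, let $f_s(x)$ be the probability that a walk placed at $x$ at time $b-s$ avoids $v$ at all times $b-s,\dots,b$. Every $f_s$ vanishes at $v$, and so straddles zero. For $s\ge1$ and $x\ne v$, conditioning on the first step gives $f_s(x)=(P^{(b-s+1)}f_{s-1})(x)$. Since $\ntwo{f_0}\le1$, Lemma~\ref{lem:dynamic} yields
\[
\ninf{f_T}\le\sqrt{B(T)}\le1/2 .
\]
In other words, from any vertex and at any time, the walk hits $v$ within $T$ steps with probability at least $1/2$. By the Markov property it avoids $v$ up to time $jT$ with probability at most $2^{-j}$. Hence $\thit(\calG)\le T\sum_{j\ge0}2^{-j}=2T$.
\end{proof}

\section{Proof for Section~\ref{sec:general}}

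\begin{proof}[Proof of Proposition~\ref{pro:general}]
The proof of~\eqref{eq:step} applies to every lazy reversible $P$. With the hypothesis in place of Lemma~\ref{lem:static}, the proof of Lemma~\ref{lem:dynamic} gives its conclusion with $B(t)=K/t$. The proof of Theorem~\ref{thm:main}, with $T=\lceil4K\rceil$, then gives the three bounds.

It remains to check the hypothesis for $P=P^{(t)}$ in the two cases. Let $f\ne0$ straddle zero, and put $D=\max f-\min f$, so that $\ninf{f}\le D$.

(a) The commute time between distinct states $x,y$ of an irreducible reversible chain $P$ is the maximum of $1/\calE_P(g,g)$ over all $g\colon V\to[0,1]$ with $g(x)=0$ and $g(y)=1$; see~\cite[Theorem~3.36]{AF}. Taking $g=(f-\min f)/D$ gives $D^2\le K\,\calE_P(f,f)$.

(b) The function $g=f-\ip{f}{1}$ has mean zero, so $\ntwo{g}^2\le\calE_P(g,g)/\lambda$ by the definition of the spectral gap. Also $\calE_P(g,g)=\calE_P(f,f)$. The second inequality of Lemma~\ref{lem:static} therefore gives $D^2\le4\ninf{g}^2\le48\,\calE_P(f,f)/(\pi_*\sqrt\lambda)$.
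\end{proof}

\end{document}
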